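\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\gs}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Anzahl theorems for chains of non-degenerate subspaces:\\ eigenvalues, equidistribution and diameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the whole spectrum of every orbital graph of a finite symplectic, unitary or orthogonal group on non-degenerate $k$-subspaces of $\F_q^n$. The bound holds for every $q$ and for $k_0\le k\le n/2$, where $k_0$ is an absolute constant. If adjacent subspaces are at distance $s$, then the $p$-th powers of the non-trivial normalised singular values sum to at most $1$ for $p=n/s+O(n/k)$, and the term $n/s$ is optimal. This is an analogue, for these finite symmetric spaces, of the uniform character bound of Larsen and Tiep. We deduce an asymptotic formula for the number of chains between two subspaces with arbitrarily prescribed relative positions. We also show that each of these graphs has mixing time and diameter $k/s+O(1)$.
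\end{abstract}

\section{Introduction}

An \emph{Anzahl theorem} counts the subspaces of a finite classical space that lie in a prescribed way with respect to given subspaces. For two non-degenerate subspaces, the finest prescription is the orbit of the pair under the isometry group. We call this orbit their \emph{position}. A position involves the conjugacy class of an operator, which takes the role of the principal angles between real subspaces. So the number of positions grows both with the field and with the dimension.

Pairs of non-degenerate subspaces were studied by Glasby, Niemeyer and Praeger \cite{gnp} for the analysis of recognition algorithms for classical groups; see also \cite{gnp26}. Glasby, Ihringer and Mattheus \cite{gim} estimated the proportion of complementary pairs using the eigenvalues of the $q$-Kneser graph. De Boeck and Van de Voorde \cite{dv1,dv2} found exact formulae for the number of disjoint pairs with non-degenerate span. These results count the edges in particular unions of the graphs defined by positions. To count configurations of three or more subspaces, one needs the eigenvalues of the individual graphs.

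For points, such eigenvalues are computed in \cite{bhs,adb}. We know of no general estimate in large dimension, although there are models in related settings. Larsen and Tiep \cite{lt} bounded the eigenvalues of all conjugacy class graphs of finite classical groups, after Liebeck and Shalev \cite{ls} had found their diameters up to a constant factor. Cutoff was proved by He \cite{he} for the transvection walk on symplectic forms, and by M\'eliot \cite{mel} for Brownian motion on compact symmetric spaces. Lower bounds for diameters in subspace actions are given by Mar\'oti and Rekv\'enyi \cite{mr}.

Here we treat all positions at once, in every characteristic. Let $U,W$ be non-degenerate $k$-subspaces of $\F_q^n$ with $k_0\le k\le n/2$, at distance
\[
s=\min\{k-\dim(U\cap W),\ n/2-\dim(U\cap W^\perp)\}>0 .
\]
Our main result, Theorem \ref{main}, says that the non-trivial normalised singular values $\sigma_i$ of the graph defined by their position satisfy
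\[
\sum_i\sigma_i^{\,p}\le1\qquad\text{for}\qquad p=\frac ns+C\frac nk .
\]
The constants $k_0$ and $C$ are absolute, and the theorem also allows $\dim U\ne\dim W$. In particular, the spherical functions of an irreducible representation $\pi$ are bounded at this position by $(\dim\pi)^{-1/p}$. The exponent is asymptotically optimal when $s=o(k)$.

Now prescribe the positions of consecutive members of a chain of $k$-spaces, with distances at most $s$ and of sum $S$. The triangle inequality prevents such a chain from joining a typical pair if $S$ is much smaller than $k$. Theorem \ref{count} shows that this is essentially the only obstruction. Beyond $S=k+O(s)$ almost every pair is joined by the expected number of chains, and beyond $S=n+O(sn/k)$ every pair is. Theorem \ref{diam} determines the diameter of each orbital graph up to an additive constant.

Section \ref{sec:prelim} fixes the notation and Section \ref{sec:count} collects elementary counts. The main result is proved in Section \ref{sec:main} and applied in Section \ref{sec:chains}. One construction in linear algebra is postponed to Appendix \ref{app}.

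\section{Preliminaries}\label{sec:prelim}

Throughout, $V=\F_q^n$ carries a non-degenerate form $f$, linear in its first argument. It is alternating, Hermitian, or the polar form of a quadratic form $Q$. In the Hermitian case $q$ is a square, $a\mapsto\bar a$ is the field involution, and we put $Q(v)=\vartheta f(v,v)$ for a fixed $\vartheta$ with $\vartheta+\bar\vartheta=1$. In the other cases $\bar a=a$. In the alternating case we put $Q=0$. We have $f(w,v)=\epsilon\overline{f(v,w)}$, with $\epsilon=-1$ in the alternating case and $\epsilon=1$ otherwise. Radicals and non-degeneracy always refer to $f$. The isometry group of a non-degenerate subspace $E$ is $G(E)$, and $G=G(V)$.

Let $\psi$ be the canonical additive character of $\F_q$, so that $\psi(\bar a)=\psi(a)$. In the alternating, Hermitian and quadratic case respectively, $Q$ takes values in the additive group $\A=0$, $\vartheta\F_{\sqrt q}$ or $\F_q$. The characters of $\A$ are $a\mapsto\psi(ba)$ with $b$ in $0$, $\F_{\sqrt q}$ or $\F_q$, and for these $b$
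\begin{equation}\label{polar}
\psi(bQ(v+w))=\psi(bQ(v))\,\psi(bQ(w))\,\psi(bf(v,w)).
\end{equation}
The \emph{Gram data} $\Gamma(x)$ of $x\in V^j$ consist of the values $f(x_a,x_b)$, $a<b$, and $Q(x_a)$.

We use the following standard facts freely; see \cite{tay}. Every isometry between subspaces extends to an element of $G$ (Witt's theorem). A subspace of codimension $c$ contains a non-degenerate subspace of codimension at most $2c$. Dually, a $c$-space lies in a non-degenerate subspace of dimension at most $2c$. A non-degenerate space is an orthogonal sum of non-degenerate subspaces of dimension at most $2$. If its dimension is at least $2c+2$, it contains an orthogonal sum of $c$ hyperbolic planes. Finally, $\gs nc\le\min\{q^{cn},4q^{c(n-c)}\}$.

\begin{definition}
For subspaces $U,W$ let $d(U,W)=\dim U+\dim W-2\dim(U\cap W)$. This is a metric, and $d(U^\perp,W^\perp)=d(U,W)$. Hence the \emph{distance}
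\[
s(U,W)=\tfrac12\min\{d(U,W),d(U,W^\perp)\}
\]
satisfies the triangle inequality. A \emph{position} $R$ is the $G$-orbit of a pair $(U,W)$ of non-degenerate subspaces. We put $s(R)=s(U,W)$, and we let $k(R)$ be the least dimension among $U,U^\perp,W,W^\perp$.
\end{definition}

\begin{definition}
Let $R\subseteq\X\times\Y$ be a position, with $\X$ and $\Y$ orbits of subspaces. Its \emph{valencies} $v$ and $v'$ are the row sum and column sum of its incidence matrix. Let $T_R$ be this matrix divided by $\sqrt{vv'}$. The \emph{non-trivial singular values} $\sigma_1\ge\sigma_2\ge\dots$ of $R$ are those of $T_R$ on the functions with sum zero. We write $\|R\|_p=(\sum_i\sigma_i^p)^{1/p}$.
\end{definition}

For operators, $\|\cdot\|_p$ is the Schatten norm and $\|\cdot\|$ is the operator norm. Schatten norms satisfy H\"older's inequality and are monotone on positive semidefinite operators \cite{bha}.

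\begin{remark}\label{rep}
For a subgroup $K\le G$, let $P_K$ be the averaging projection onto the $K$-fixed vectors of a unitary representation. Let $K$ and $K'$ be the stabilisers of $U$ and $W$. Functions on $\X$ and $\Y$ are functions on $G$ that are right invariant under $K$ and $K'$, and averaging over $R$-neighbours then becomes $P_K$. So, apart from zeros, the $\sigma_i$ are the singular values of $P_KP_{K'}$ on the non-trivial irreducible representations $\pi$, each repeated $\dim\pi$ times. They do not change if $U$ and $W$ are interchanged or if either is replaced by its perp.
\end{remark}

All implied constants are absolute, and $k_0$ denotes a sufficiently large absolute constant.

\section{Preliminary counting results}\label{sec:count}

\subsection{Tuples with given Gram data}

\begin{lemma}\label{gauss}
Let $E\le V$ have dimension $e$ and a radical of dimension $\rho$. For $v_0,w\in V$ and $a\in\A$,
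\[
\Big|\sum_{v\in v_0+E,\ Q(v)=a}\psi(f(v,w))-\frac1{|\A|}\sum_{v\in v_0+E}\psi(f(v,w))\Big|\le q^{(e+\rho)/2}.
\]
\end{lemma}
\begin{proof}
Detect $Q(v)=a$ with the characters of $\A$. The trivial character gives the second term. Any other gives a sum $\sum_v\psi(bQ(v)+f(v,w))$ with $b\ne0$. Expand its squared modulus as a sum over pairs $(v,v+h)$. By \eqref{polar} only $h\in\rad E$ contribute, so it is at most $q^{e+\rho}$.
\end{proof}

\begin{lemma}\label{tuples}
Let $E$ be non-degenerate of dimension $e$, and let $Z\le E$ have dimension $z$. Let $\gamma$ be the Gram data of a $t$-tuple whose proper initial segments have Gram matrices of corank at most $\rho$. Suppose that $\delta=q^{(z+t+\rho+1-e)/2}\le\frac18$.
\begin{enumerate}
\item[(i)] At least $q^{te-3t^2}$ linearly independent tuples $b\in E^t$ have $\Gamma(b)=\gamma$.
\item[(ii)] Choose such a $b$ uniformly. Record the functionals $f(\cdot,b_l)|_Z$, $1\le l\le t$, if $b$ is independent modulo $Z$, and record a failure otherwise. The outcome is within total variation distance $7\delta$ of a uniform $t$-tuple of functionals on $Z$.
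\end{enumerate}
\end{lemma}
\begin{proof}
Put $\delta_l=q^{(z+l+\rho+1-e)/2}$. Suppose that $b_1,\dots,b_{l-1}$ have been chosen, with span $B$. Let $\Omega$ be the set of vectors having the required inner products with them and the required value of $Q$. Lemma \ref{gauss} applies to $\Omega$ with error at most $q^{e-l-z/2}\delta_l$, so $|\Omega|\ge q^{e-l}/2$. The linear conditions defining $\Omega$ have rank at least $l-1-\rho$ on $B$. Hence
\[
|\Omega\cap(Z+B)|\le q^{z+\rho}\le\delta_l^2|\Omega| .
\]
In particular $|\Omega\setminus B|\ge q^{e-l-2}$, which gives (i).

By Witt's theorem, given the earlier vectors, $b_l$ is uniform in $\Omega\setminus B$. Suppose that $B\cap Z=0$. For $0\ne w\in Z$ the second term in Lemma \ref{gauss} vanishes, so the mean of $\psi(f(v,w))$ over $v\in\Omega$ has modulus at most $2q^{-z/2}\delta_l$. By Parseval and Cauchy--Schwarz, $f(\cdot,v)|_Z$ is within $\delta_l$ of uniform. Excluding $B$ and recording failures costs at most $2\delta_l^2\le\delta_l$. Finally $2\sum_l\delta_l\le7\delta$.
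\end{proof}

\begin{lemma}\label{far}
Let $k_0\le k\le n/2$, let $U$ be a $k$-space, and let $\Y$ be an orbit of non-degenerate $k$-spaces. The proportion of $W\in\Y$ with $\dim(U\cap W)\ge t$ or $\dim(U\cap W^\perp)\ge t$ is at most $10q^{-t}$. All other $W$ have $s(U,W)>k-t$.
\end{lemma}
\begin{proof}
By Lemma \ref{gauss}, the number of non-zero vectors with a given value of $Q$ in a non-degenerate space of dimension $e\ge6$ is within a factor $2$ of $q^e/|\A|$. By Witt's theorem, a given non-zero vector therefore lies in $W$ with probability at most $4q^{k-n}$, and in $W^\perp$ with probability at most $4q^{-k}$. So $|U\cap W|$ and $|U\cap W^\perp|$ have mean at most $5$. Apply Markov's inequality. The last claim follows from $n/2\ge k$.
\end{proof}

\subsection{Closed walks}

As in \cite{gim}, we compare with a graph on all subspaces. We need the following classical result \cite{del}. The permutation modules of $\mathrm{GL}_n(q)$ on the subspaces of a given dimension are multiplicity free. Their constituents are among irreducible modules $M_j$, $0\le j\le n/2$, with $\dim M_j\le\gs nj$. If $I$ is the inclusion matrix of $z$-spaces against $(z+c)$-spaces, then $II^{\mathsf T}$ acts on $M_j$ as
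\[
q^{jc}\gs{z+c-j}{c}\gs{n-z-j}{c}.
\]
This is at most $q^{-jc}$ times its value at $j=0$, because $\gs{x-j}c\le q^{-jc}\gs xc$.

\begin{lemma}\label{moment}
Let $R$ be the position of $(U,W)$, with $k=k(R)\ge k_0$ and $1\le r=d(U,W)\le k/16$. For $m=\lceil n/r\rceil$ we have $\|R\|_{2m}^{2m}\le q^{21rn}$.
\end{lemma}
\begin{proof}
Let $U$, $W$ and $U\cap W$ have dimensions $z+a$, $z+b$ and $z$, so that $r=a+b$. The space $W$ determines the $a$-space $U\cap(U\cap W)^\perp$ in $U$ and the $b$-space $U^\perp\cap(U+W)$ in $U^\perp$. Hence $v$ is at least the size of the orbit of this pair under $G(U)\times G(U^\perp)$. Lemma \ref{tuples}(i), divided by the number of bases, gives
\[
v\ge q^{a(z+a)+b(n-z-a)-4r^2},\qquad\text{and likewise}\qquad v'\ge q^{b(z+b)+a(n-z-b)-4r^2}.
\]

Let $D$ be the matrix indexed by all $(z+a)$-spaces and all $(z+b)$-spaces whose entries are the numbers of common $z$-subspaces, divided by $\sqrt\Delta$. Here
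\[
\Delta=\gs{z+a}a\gs{n-z}a\gs{z+b}b\gs{n-z}b\le q^{2ab+8r^2}vv' .
\]
Extending $T_R$ by zeros, we have $0\le T_R\le q^{5r^2}D$ entrywise. The matrix $D$ is a product of two normalised inclusion matrices, so its singular value on $M_j$ is at most $q^{-jr/2}$. Since $n\le rm\le2n$,
\[
\operatorname{tr}(T_RT_R^{\mathsf T})^m\le q^{10r^2m}\sum_{j\ge0}4q^{j(n-j)-jrm}\le8q^{20rn}.\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{definition}
The \emph{level} of an irreducible representation $\pi$ of $G$ is the least $j$ for which $\pi$ occurs in the space $\C[V^j]$ of functions on $V^j$. Equivalently, it is the least $j$ for which the stabiliser of some $j$-tuple of vectors fixes a non-zero vector of $\pi$.
\end{definition}

Only the trivial representation has level $0$.

\medskip\noindent{\bf Structure of the proof}

As in \cite{lt}, small and large representations are treated separately. Lemma \ref{moment} loses a factor $q^{O(r^2)}$ in each singular value. This is harmless for small $r$ and high level, because the multiplicities are then large (Lemma \ref{high}). In low level we calculate with an almost orthonormal spanning set of the fixed vectors (Lemmas \ref{low} and \ref{mult}). Large distances are reduced to small ones by averaging over a unipotent subgroup.

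The spanning set consists of the vectors attached to Lagrangian subspaces in Howe's theory of the oscillator semigroup; see \cite{gh}. Level, and its relation to dimension, are studied in \cite{gh,glt}. We prove what we need, in a form valid in all characteristics.

\subsection{Gaussians}

Fix $j\ge1$. Identify $V^j$ with $V\otimes\F_q^j$, and put $f(x,x')=\sum_af(x_a,x_a')$. On $\F_q^j$ we use the form $(y,w)=\sum_ay_a\bar w_a$. For $\xi=(x',x'')\in V^j\times V^j=V\otimes\F_q^{2j}$, define a unitary operator on $\C[V^j]$ by
\[
(H_\xi\phi)(x)=\psi(f(x,x''))\,\phi(x+x').
\]
The operators $q^{-nj/2}H_\xi$ form an orthonormal basis of the space of all operators.

\begin{lemma}\label{inner}
Let $L,L'\le V\otimes\F_q^{2j}$ have dimension $nj$. Let $\phi$ be a unit vector with $H_\xi\phi=c(\xi)\phi$ for $\xi\in L$, and let $\phi'$ be a unit eigenvector of all $H_\xi$ with $\xi\in L'$. Then the projection onto $\C\phi$ is $q^{-nj}\sum_{\xi\in L}\overline{c(\xi)}H_\xi$. Moreover $|\langle\phi,\phi'\rangle|^2\le q^{-nj}|L\cap L'|$, with equality if $L\cap L'=0$.
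\end{lemma}
\begin{proof}
The projection has Hilbert--Schmidt norm $1$. Its coefficients at the basis elements indexed by $L$ already have squared moduli summing to $1$, so the others vanish. For the second claim, take the trace of the product of the two projections.
\end{proof}

Let $B$ be a $j\times j$ matrix that is alternating, Hermitian or symmetric, according to the case. Put
\[
e_B(x)=\psi\Big(\sum_{a<b}f(x_a,B_{ab}x_b)+\sum_aB_{aa}Q(x_a)\Big).
\]
As $B$ varies, these are all the additive characters of $\Gamma(x)$. Direct expansion using \eqref{polar} gives
\begin{equation}\label{eB}
e_B(x+x')=e_B(x)e_B(x')\psi(f(x,Bx')),\qquad e_B(v\otimes y)=\psi\big((y,By)Q(v)\big).
\end{equation}

\begin{definition}
For such a matrix $B$ and a subspace $D\le\F_q^j$, let
\[
\Lambda=\{(y,w):y\in D,\ w+By\in D^\perp\}\le\F_q^{2j}.
\]
Let $\mathcal L_j$ be the set of $j$-spaces obtained in this way. For non-degenerate $U$, the \emph{Gaussian} $\phi^U_\Lambda\in\C[U^j]$ is the unit vector equal to $|U\otimes D|^{-1/2}e_B$ on $U\otimes D$ and to zero elsewhere. For $\lambda=(\Lambda_1,\Lambda_2)\in\mathcal L_j^2$, put
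\[
\Phi^U_\lambda=\phi^U_{\Lambda_1}\otimes\phi^{U^\perp}_{\Lambda_2}\in\C[V^j],\qquad L^U_\lambda=(U\otimes\Lambda_1)\oplus(U^\perp\otimes\Lambda_2).
\]
We call $\lambda$ \emph{opposite} if $\Lambda_1\cap\Lambda_2=0$.
\end{definition}

The space $\Lambda$ determines $D$ and the values $(y,By')$ for $y,y'\in D$. By \eqref{eB} it therefore determines $\phi^U_\Lambda$. Also by \eqref{eB},
\begin{equation}\label{eig}
H_\xi\phi^U_\Lambda=e_B(x')\phi^U_\Lambda\qquad\text{for }\xi=(x',x'')\in U\otimes\Lambda .
\end{equation}
So Lemma \ref{inner} applies to $\Phi_\lambda^U$ and $L^U_\lambda$. Note also that at most $q^{3jt}$ members of $\mathcal L_j$ meet a given one in codimension $t$: choose $t$ linear forms on it, and then $t$ further vectors.

\begin{lemma}\label{span}
The Gaussians $\phi^U_\Lambda$ span the $G(U)$-invariant functions on $U^j$. Hence the $\Phi^U_\lambda$ span the vectors of $\C[V^j]$ fixed by the stabiliser of $U$.
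\end{lemma}
\begin{proof}
By Witt's theorem, the orbit of $x$ is determined by $\Gamma(x)$ and the smallest $D$ with $x\in U\otimes D$. By Fourier inversion, the span contains the indicator of each set $\{x\in U\otimes D:\Gamma(x)=\gamma\}$. Now use induction on $\dim D$.
\end{proof}

\begin{lemma}\label{old}
For $0\ne\omega\in\F_q^{2j}$ with components $y,w\in\F_q^j$, the space
\[
\mathcal E_\omega=\{\phi\in\C[V^j]:H_{v\otimes\omega}\phi=\psi(-(y,w)Q(v))\phi\text{ for all }v\in V\}
\]
is orthogonal to every irreducible submodule of level $j$. If $\lambda$ is not opposite, then $\Phi^U_\lambda$ lies in some $\mathcal E_\omega$.
\end{lemma}
\begin{proof}
The space $\mathcal E_\omega$ is $G$-invariant. If $y\ne0$, its members are determined by their restrictions to $V\otimes D$, for any complement $D$ of $\langle y\rangle$. If $y=0$, they are supported on $V\otimes w^\perp$. In both cases $\mathcal E_\omega$ embeds as a module in $\C[V^{j-1}]$.

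If $\omega\in\Lambda$ and $\xi=u\otimes\omega$, the eigenvalue in \eqref{eig} is $\psi(-(y,w)Q(u))$ by \eqref{eB}. Hence $\Phi^U_\lambda\in\mathcal E_\omega$ for $0\ne\omega\in\Lambda_1\cap\Lambda_2$.
\end{proof}

\subsection{Level and dimension}

\begin{lemma}\label{dim}
If $\pi$ has level $j$ with $1\le j\le n/24$, then $\dim\pi\ge q^{j(n-4j)}/8$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the orthogonal projection onto a copy of $\pi$ in $\C[V^j]$. Its matrix is an invariant function on $V^{2j}$. By Lemma \ref{span}, $\Pi=\sum c_\Lambda F_\Lambda$, where $\Lambda\in\mathcal L_{2j}$ and $F_\Lambda$ is the operator with matrix $\phi^V_\Lambda$. By Lemma \ref{inner}, the Gram matrix of these Gaussians has off-diagonal absolute row sums at most $\sum_{t\ge1}q^{6jt-nt/2}\le\frac12$. So $\sum|c_\Lambda|^2\le2\dim\pi$.

Write $\F_q^{4j}=E_1\oplus E_2$, where $E_1$ acts on the row variable and $E_2$ on the column variable. If $0\ne\omega\in\Lambda\cap E_1$, then the image of $F_\Lambda$ lies in $\mathcal E_\omega$, so $\Pi F_\Lambda=0$.

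Otherwise $\Lambda$ projects onto $E_2$. For every $\xi_2$ there is then a $\xi_1$ such that $H_{\xi_1}F_\Lambda H_{\xi_2}^{\mathsf T}$ is $F_\Lambda$ times a scalar of modulus $1$. Thus $F_\Lambda^*F_\Lambda$ commutes with all $H_{\xi_2}^{\mathsf T}$ and is scalar. Its trace is $1$, so $\|F_\Lambda\|=q^{-nj/2}$.

As $|\mathcal L_{2j}|\le4q^{4j^2}$, we obtain
\[
1=\|\Pi^2\|\le q^{-nj/2}\sum|c_\Lambda|\le q^{-nj/2}\big(8q^{4j^2}\dim\pi\big)^{1/2}.\qedhere
\]
\end{proof}

In the next three lemmas, $(U,W)$ has position $R$ with $k=k(R)\ge k_0$. The stabilisers of $U$ and $W$ are $K$ and $K'$, and $J=\lfloor k/24\rfloor$.

\begin{lemma}\label{high}
Suppose that $\pi^K\ne0$. If $\pi$ has level greater than $J$, then $\dim\pi\ge q^{kn/64}$. If $\pi$ is non-trivial, then $\dim\pi\ge q^{n-7}$.
\end{lemma}
\begin{proof}
We may assume that $\dim U\le n/2$. Choose non-degenerate subspaces $0=Z_0<Z_1<\dots<Z_h=U$ with steps of dimension at most $2$. Let $j_i$ be the least level of a constituent of $\pi$ restricted to $G(Z_i^\perp)$. Then $j_0>J$ and $j_h=0$. Moreover $j_{i-1}\le j_i+2$, since $G(Z_i^\perp)$ is the stabiliser of at most two vectors in $G(Z_{i-1}^\perp)$.

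So some $j_i$ equals $J-1$ or $J$. Apply Lemma \ref{dim} in $Z_i^\perp$, which has dimension at least $n/2\ge24J$. This gives $\dim\pi\ge q^{5n(J-1)/12}/8\ge q^{kn/64}$. The second claim follows from the first and Lemma \ref{dim}.
\end{proof}

\subsection{Representations of low level}

\begin{lemma}\label{low}
Suppose that $r=d(U,W)\le k/16$ and that $\pi$ has level $j$, with $1\le j\le J$. Then $P_KP_{K'}$ has norm at most $\theta q^{-jr/2}$ on $\pi$, where $\theta=1+O(q^{-k/4})$.
\end{lemma}
\begin{proof}
Choose non-degenerate subspaces $Z\le U\cap W$ and $Z'\le U^\perp\cap W^\perp$ such that $V_1=(Z+Z')^\perp$ has dimension at most $2r$. Each of $U,U^\perp,W,W^\perp$ is the sum of its intersections with $Z$, $Z'$ and $V_1$.

Let $\lambda,\mu\in\mathcal L_j^2$ with $\lambda$ opposite. Let their components meet in codimensions $t_1$ and $t_2$, and put $t=t_1+t_2$. Since $\lambda$ is opposite,
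\[
L^U_\lambda\cap L^W_\lambda=\big((U\cap W)\otimes\Lambda_1\big)\oplus\big((U^\perp\cap W^\perp)\otimes\Lambda_2\big),
\]
which has dimension $j(n-r)$. Now replace $L^W_\lambda$ by $L^W_\mu$. Over $Z+Z'$ the intersection loses $t_1\dim Z+t_2\dim Z'\ge t(k-2r)$ dimensions. Over $V_1$ it gains at most $2rt$. Lemma \ref{inner} gives
\begin{equation}\label{cross}
|\langle\Phi^U_\lambda,\Phi^W_\mu\rangle|\le q^{-jr/2-t(k-4r)/2}.
\end{equation}

Define $\eta$ by $1+\eta=(1-q^{-k/4})^{-2}$. We have $(k-4r)/2-3j\ge k/4$. So the matrix of inner products in \eqref{cross} has absolute row and column sums, and hence norm, at most $(1+\eta)q^{-jr/2}$. For two arbitrary pairs, Lemma \ref{inner} gives $|\langle\Phi^U_\lambda,\Phi^U_\mu\rangle|\le q^{-kt/2}$. So the Gram matrix of all the $\Phi^U_\lambda$ has least eigenvalue at least $1-\eta$. The same holds for $W$.

Embed $\pi$ in $\C[V^j]$ and take unit vectors $x\in\pi^K$ and $x'\in\pi^{K'}$. By Lemma \ref{span}, $x=\sum c_\lambda\Phi^U_\lambda$ and $x'=\sum c'_\mu\Phi^W_\mu$. Both coefficient vectors have squared length at most $1/(1-\eta)$. By Lemma \ref{old}, only opposite $\lambda$ contribute to $\langle x,x'\rangle$. Therefore $|\langle x,x'\rangle|\le\frac{1+\eta}{1-\eta}\,q^{-jr/2}$.
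\end{proof}

\begin{lemma}\label{mult}
The sum of $\dim\pi\cdot\dim\pi^K$ over all $\pi$ of level $j$ is at most $q^{jn}$.
\end{lemma}
\begin{proof}
Embed each $\pi$ in $\C[V^j]$. The sum is the dimension of the span of the functions $gU\mapsto\langle gx,x'\rangle$, with $x\in\pi^K$ and $x'\in\pi$, on the orbit $\X$ of $U$. We have $g\Phi^U_\lambda=\Phi^{gU}_\lambda$. By Lemmas \ref{span} and \ref{old}, these functions are therefore combinations of functions $E\mapsto\langle\Phi^E_\lambda,x'\rangle$ on $\X$ with $\lambda$ opposite.

Let $B$ be a matrix defining $\Lambda_1$. Apply the projection onto $\phi^E_{\Lambda_1}$ to the first factor of $\phi^V_{\Lambda_2}=\phi^E_{\Lambda_2}\otimes\phi^{E^\perp}_{\Lambda_2}$. Lemma \ref{inner} and \eqref{eig} give
\[
\langle\phi^E_{\Lambda_2},\phi^E_{\Lambda_1}\rangle\,\Phi^E_\lambda=q^{-j\dim E}\sum_{\xi=(\xi',\xi'')\in E\otimes\Lambda_1}\overline{e_B(\xi')}\,H_\xi\phi^V_{\Lambda_2}.
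\]
The scalar on the left is non-zero by Lemma \ref{inner}, and it is the same for all $E\in\X$. On the right, only the range of summation depends on $E$. After choosing a basis of $\Lambda_1$, we see that all our functions are combinations of the $q^{jn}$ indicator functions of the sets $\{E\in\X:z\in E^j\}$, $z\in V^j$.
\end{proof}

\subsection{The spectral bound}

\begin{theorem}\label{main}
There are absolute constants $k_0$ and $C$ such that every position $R$ with $k=k(R)\ge k_0$ and $s=s(R)>0$ satisfies
\[
\|R\|_p\le1\qquad\text{for}\qquad p=p(R)=\frac ns+C\frac nk .
\]
If $s\le k/6000$, then also $\sigma_1\le(1+O(q^{-k/4}))q^{-s}$.
\end{theorem}
\begin{proof}
\emph{Case 1: $s\le k/6000$.} By Remark \ref{rep} we may assume that $r=d(U,W)=2s$. We prove the bound for $p_0=n/s+C_0n/k$, where $C_0=12000$.

For large $k_0$ we have $\theta\le q^{1/k}$ and $p_0/k\le3n/k$. By Lemmas \ref{low} and \ref{mult}, the levels $1,\dots,J$ contribute to $\sum\sigma_i^{p_0}$ at most
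\[
\sum_{j\ge1}q^{jn-jsp_0+3n/k}=\sum_{j\ge1}q^{-(jC_0s-3)n/k}\le\tfrac12 .
\]

Let $\sigma$ be a singular value of higher level. Lemmas \ref{moment} and \ref{high} give $\sigma^{2m}\le q^{21rn-kn/64}\le q^{-kn/128}$. As $2m\le4n/r$, we get $\sigma\le q^{-kr/512}$. Together with Lemma \ref{low}, this proves the claim on $\sigma_1$. Also $p_0-2m\ge(C_0-1)n/k$. Using Lemma \ref{moment} again, the higher levels contribute at most $q^{21rn-(C_0-1)rn/512}\le\frac12$.

\emph{Case 2: $s>k/6000$.} We may assume that $\dim U=k$. Let $a,b$ be the codimensions in $W$ of $W\cap U$ and $W\cap U^\perp$. Let $a',b'$ be the codimensions in $W^\perp$ of $W^\perp\cap U^\perp$ and $W^\perp\cap U$. Then
\[
a+a'=d(U,W),\quad b+b'=d(U,W^\perp),\quad a+b'\ge n-k,\quad b+a'\ge k .
\]
So $\min(a,b)+\min(a',b')\ge k/3000$. Replacing $W$ by $W^\perp$ if necessary, we have $a,b\ge2\ell+2$, where $\ell=\lfloor k/20000\rfloor$.

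We choose pairwise orthogonal $y_1,\dots,y_\ell\in W$ with $Q(y_i)=0$ that are independent both modulo $U$ and modulo $U^\perp$. This is possible: if $w=\dim W$ and $i<\ell$ vectors have been chosen, Lemma \ref{gauss} gives at least $q^{w-i-2}$ singular vectors of $W$ orthogonal to them, and independence excludes at most $2q^{w-2\ell-2+i}$. The maps
\[
v\mapsto v+\sum_{i<l}\big(c_{il}f(v,y_i)y_l-\epsilon\bar c_{il}f(v,y_l)y_i\big),\qquad c_{il}\in\F_q,
\]
are isometries fixing $W^\perp$ pointwise. They form a subgroup $\mathcal H\le K'$ of order $q^{\ell(\ell-1)/2}$.

For $h\in\mathcal H$, the image $I$ of $h-1$ meets $U$ and $U^\perp$ trivially. Hence $U\cap hU=U\cap\ker(h-1)=U\cap I^\perp$ has codimension $\rk(h-1)$ in $U$. So the position $R_h$ of $(U,hU)$ has $k(R_h)=k$ and $s(R_h)=\rk(h-1)\le\ell$.

Since $P_{K'}\le P_{\mathcal H}$, we have $0\le P_KP_{K'}P_K\le P_KP_{\mathcal H}P_K$. Moreover $P_KhP_K=P_KP_{hKh^{-1}}h$. Taking norms on the non-trivial part of the regular representation gives
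\[
\|R\|_p^2\le\frac1{|\mathcal H|}\sum_{h\in\mathcal H}\|R_h\|_{p/2}.
\]

Suppose that $\rk(h-1)>\ell/10$. For large $C$, Case 1 gives $\|R_h\|_{p/4}\le1$ and $\sigma_1(R_h)\le\frac14$. Hence $\|R_h\|_{p/2}\le\frac12$.

There are at most $q^{\ell^2/5}$ matrices of size $\ell\times\ell$ and rank at most $\ell/10$. So the remaining $h$ have proportion at most $q^{-\ell^2/4}$. The orbit of $U$ has at most $q^{kn}$ members, so for these $h$ we have $\|R_h\|_{p/2}\le q^{2kn/p}\le q^{2k^2/C}$. For large $C$ they too contribute at most $\frac12$.
\end{proof}

\begin{corollary}\label{cor}
Let $R$, the position of $(U,W)$, be as in Theorem \ref{main}. If $\pi$ is irreducible and $x\in\pi^K$, $x'\in\pi^{K'}$ are unit vectors, then
\[
|\langle x,x'\rangle|\le(\dim\pi)^{-1/p}.
\]
For $p'\ge p$ we have $\|R\|_{p'}\le q^{-\frac n2(1/p-1/p')}$.
\end{corollary}
\begin{proof}
The first claim follows from Remark \ref{rep}. With Lemma \ref{high} it gives $\sigma_1^p\le q^{-n/2}$. Now use $\sum\sigma_i^{p'}\le\sigma_1^{p'-p}$.
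\end{proof}

\begin{remark}\label{sharp}
The term $n/s$ is optimal. Let $\dim U=\dim W=k$ and $d(U,W)=2s\le k/3000$. By Lemma \ref{gauss}, each $E\in\{U\cap W,U,W,V\}$ has $(1+O(q^{-k/4}))|E|/|\A|$ non-zero singular vectors. Fix such a vector $z\in V$, and choose $(U,W)\in R$ at random. The events $z\in U$ and $z\in W$ then have correlation coefficient $(1+O(q^{-k/4}))q^{-s}$. Therefore
\[
\sigma_1=(1+O(q^{-k/4}))\,q^{-s}.
\]
This value has multiplicity at least $q^{n-7}$. So $\|R\|_p\le1$ forces $p\ge(1-o(1))n/s$ as $k\to\infty$.
\end{remark}

\begin{example}
Some lower bound on $k$ is needed. A hyperbolic plane in a quadratic space over $\F_2$ has just one non-singular vector. The position of two distinct planes sharing this vector defines a graph with many components.
\end{example}

\section{The number of chains with prescribed positions}\label{sec:chains}

In this section all orbits consist of non-degenerate $k$-spaces, with $k_0\le k\le n/2$.

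\begin{definition}
Let $R_i\subseteq\X_{i-1}\times\X_i$, $1\le i\le m$, be positions with distances $s_i>0$ and row sums $v_i$. For $U\in\X_0$ and $W\in\X_m$, let $N(U,W)$ be the number of \emph{chains} $U=U_0,U_1,\dots,U_m=W$ with $(U_{i-1},U_i)\in R_i$ for all $i$. Its average is $N_0=v_1\cdots v_m/|\X_m|$. We put $S=\sum s_i$ and $s=\max s_i$.
\end{definition}

\begin{theorem}\label{count}
There are absolute constants $C_1,c>0$ such that the following hold for every $U\in\X_0$.
\begin{enumerate}
\item[(i)] If $S\ge n+C_1sn/k$, then $|N(U,W)/N_0-1|\le q^{-c(S-n)}$ for every $W\in\X_m$.
\item[(ii)] If $S\ge k+C_1s$, then the mean of $|N(U,W)/N_0-1|$ over $W\in\X_m$ is at most $q^{-c(S-k)}$.
\item[(iii)] If $S\le k$, then $N(U,W)=0$ for all but a proportion $10q^{S-k}$ of the $W\in\X_m$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (iii) follows from the triangle inequality and Lemma \ref{far}.

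Let $M$ be the product $T_{R_1}\cdots T_{R_m}$ with its component on the constant functions removed. Then
\[
N(U,W)/N_0-1=M(U,W)\sqrt{|\X_0||\X_m|}.
\]
Put $L=\sum n/p(R_i)\ge S/(1+Cs/k)$. Let $a\in\{1,2\}$ with $aL\ge n$. H\"older's inequality with the exponents $p(R_i)\,aL/n$, together with Corollary \ref{cor}, gives
\begin{equation}\label{holder}
\|M\|_a\le q^{-(L-n/a)/2}.
\end{equation}

(i) By the singular value decomposition and Cauchy--Schwarz, $|M(U,W)|^2$ is at most the product of a diagonal entry of $(MM^*)^{1/2}$ and one of $(M^*M)^{1/2}$. These diagonals are constant by transitivity. So $|N(U,W)/N_0-1|\le\|M\|_1$. As $s\le k$, for $C_1\ge2C$ we have $L-n\ge(S-n)/(2+2C)$. Now apply \eqref{holder}.

(ii) Put $u=\lfloor(S-k)/(4+4C)\rfloor$. For large $C_1$ we have $L\ge k+2u$ and $u\ge2s+6$. If $n\le2k+2u$, the mean is at most $\|M\|_2\le q^{-u/2}$, which suffices.

Suppose that $n>2k+2u$. Then $d(U_{i-1},U_i^\perp)>2s$, so $d(U_{i-1},U_i)=2s_i$ and each $s_i$ is an integer. We compare $V$ with a non-degenerate subspace $V'\ge U_0$ of dimension $2k+2u$.

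The \emph{shape} of a subspace $W$ is the isometry class of $U_0+W$ with the two subspaces marked. By Witt's theorem, shapes correspond to orbits of the stabiliser of $U_0$. So the mean in (ii) is twice the total variation distance between the shape of the end of a random chain and the shape of a uniform member of $\X_m$.

A random $R_i$-step can be made as follows. Fix $(E,E')\in R_i$ and a basis $b$ of the $s_i$-space $E^\perp\cap(E+E')$. Choose uniformly an isometry $\varphi:E\to U_{i-1}$ and an independent tuple $b'$ in $U_{i-1}^\perp$ with $\Gamma(b')=\Gamma(b)$. Let $U_i$ be the image of $E'$ under $\varphi\oplus(b\mapsto b')$. By Lemma \ref{tuples}(i), this recipe also works inside $V'$. There it defines positions with the same distances, since $u\ge s$. The bound $q^{-u/2}$ thus holds in $V'$.

We couple the chains in $V$ and $V'$. If their shapes agree after $i-1$ steps, identify the two copies of $U_0+U_{i-1}$ and use the same $\varphi$. Put $Z=(U_0+U_{i-1})\cap U_{i-1}^\perp$. The next shapes agree if both tuples $b'$ are independent modulo $Z$ and induce the same functionals on $Z$. We have $\dim Z\le\min\{k,S_{i-1}\}$, where $S_{i-1}=s_1+\dots+s_{i-1}$. By Lemma \ref{tuples}(ii) in $U_{i-1}^\perp$, with $\rho=s_i-1$, the step can be coupled with failure probability at most
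\[
14\,q^{s-u-\max\{0,\,k-S_{i-1}\}/2}.
\]
The $S_{i-1}$ are distinct integers, so the total failure probability is at most $14(S-k+3)q^{s-u}$.

A member of $\X_m$ has a basis whose initial segments have radicals of dimension at most $1$. Apply Lemma \ref{tuples}(ii) to its Gram data, with $Z=U_0$, $t=k$ and $\rho=1$. It shows that the shapes of uniform members of $\X_m$ in $V$ and in $V'$ are within distance $14q^{1-u}$.

Altogether the mean is $O((S-k)q^{-u/2})$. This is at most $q^{-c(S-k)}$ for small $c$ and large $C_1$.
\end{proof}

\begin{example}
Take all $R_i$ equal to one position $R\subseteq\X\times\X$. Then $N(U,W)/(N_0|\X|)$ is the distribution of the random walk on the directed graph $(\X,R)$ after $m$ steps. By (ii) and (iii), the walk has total variation mixing time $k/s+O(1)$. It has cutoff with a bounded window whenever $k/s\to\infty$, however $q$ and $n$ vary.
\end{example}

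\begin{remark}
The threshold $n$ in (i) is also asymptotically correct for $s=o(k)$. If $m$ is even and the chain alternates between $R$ and its reverse, then $N(U,U)/N_0=1+\|R\|_m^m$. For $R$ as in Remark \ref{sharp}, this tends to infinity when $S\le(1-\delta)n$ with $\delta>0$ fixed and $k\to\infty$. On the other hand, Theorem \ref{count} always needs more than some constant number of steps, and it makes no asymptotic claim for $m=2$.
\end{remark}

Part (ii) leaves out a small set of endpoints. They can be reached with boundedly many extra steps.

\begin{theorem}\label{diam}
Let $R\subseteq\X\times\X$ be a position with distance $s>0$. Then the graph $(\X,R)$, with or without its directions, has diameter $k/s+O(1)$.
\end{theorem}
\begin{proof}
Lemma \ref{far} with $t=4$ gives the lower bound $(k-4)/s$.

Apply Theorem \ref{count}(ii) to $R$ and to its reverse. In $k/s+O(1)$ steps, a given vertex reaches more than half of $\X$, and is reached from more than half of $\X$. So the directed diameter is at most
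\begin{equation}\label{crude}
2k/s+O(1).
\end{equation}
We may therefore assume that $k/s$ exceeds any fixed constant.

We may also assume that $d(U,U_1)=2s$ for $(U,U_1)\in R$. Indeed, suppose instead that $d(U,U_1^\perp)=2s$, and take $(U_1,U_2)\in R$. As in Lemma \ref{low}, each of $U$ and $U_2$ differs from $U_1^\perp$ only within a non-degenerate subspace of dimension at most $4s$ that splits along $U_1\oplus U_1^\perp$. Moving $U_2$ by the stabiliser of $U_1$, we can make these two subspaces orthogonal. Then $d(U,U_2)=4s$. It suffices to prove the upper bound for the position of $(U,U_2)$, which has distance $2s$ and costs two steps.

\emph{Nearby vertices.} We claim that if $d(U,W)=O(s)$, then there is a path of length $O(1)$ from $U$ to $W$. Take $(U,U_1)\in R$. Choose a non-degenerate $Z\le U\cap W\cap U_1$ of codimension $k'$ in $U$, with $k_0\le k'=O(s)$. Choose a non-degenerate $Z'\le(U+W+U_1)^\perp$ whose codimension in $U^\perp$ is $O(s)$ and at least $k'+2s$. The intersections of $U$, $W$ and $U_1$ with $(Z+Z')^\perp$ are isometric $k'$-spaces, and the first and third are at distance $s$. Apply \eqref{crude} in $(Z+Z')^\perp$ and add $Z$ to every vertex of the path.

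\emph{Arbitrary vertices.} For $U,W\in\X$, put $e=k-\dim(U\cap W)$ and define the three \emph{ranks}
\begin{equation}\label{ranks}
e-\dim\rad(U\cap W),\qquad e-\dim\rad(U^\perp\cap W^\perp),\qquad e-\dim(U^\perp\cap W).
\end{equation}
They are non-negative (see Appendix \ref{app}) and additive over orthogonal sums. We first make them large.

Let $Z\le W$ and $Z'\le W^\perp$ each be a sum of $10s+k_0$ hyperbolic planes. There are copies of $Z$ in $U$ and of $Z'$ in $U^\perp$. Apply Witt's theorem in a non-degenerate subspace of dimension $O(s)$ containing all four. This gives $g\in G$ with $\rk(g-1)=O(s)$, $Z\le gU$ and $Z'\le gU^\perp$. By Lemma \ref{far} in $Z+Z'$, there is a copy $Z_*$ of $Z$ such that $Z_*$ and $Z_*^\perp$ each meet $Z$ in dimension at most $3$. Put $U_*=Z_*+(gU\cap Z^\perp)\in\X$. Then $d(U,U_*)=O(s)$, and all ranks of $(U_*,W)$ are at least $20s$.

Go from $U$ to $U_*$ in $O(1)$ steps. Then apply Lemma \ref{step} until $e<23s$, which takes at most $k/s$ steps. Another $O(1)$ steps lead to $W$.
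\end{proof}

\begin{example}
Distance $\frac12$ requires $n=2k+1$. Distance $1$ always occurs, by applying a reflection or transvection that moves $U$. So for $n\ge2k+2$ the orbital diameter of $G$ on $\X$, which is the invariant studied in \cite{mr}, equals $k+O(1)$, uniformly in $n$ and $q$.
\end{example}

\appendix
\section{Appendix: a step along a geodesic}\label{app}

\begin{lemma}\label{step}
Let $R\subseteq\X\times\X$ be a position whose pairs meet in codimension $s$. Let $U,W\in\X$ have $e=k-\dim(U\cap W)\ge23s$ and all ranks \eqref{ranks} at least $20s$. Then there is a $U'$ with $(U,U')\in R$ such that $k-\dim(U'\cap W)=e-s$ and all ranks of $(U',W)$ are at least $20s$.
\end{lemma}
\begin{proof}
Consider the $e$-spaces $A=U\cap(U\cap W)^\perp$ and $B=U^\perp\cap(U+W)$. Define a pairing $\mu$ on $A\times B$ by $\mu(a,b)=f(a,w)$, for any $w\in W\cap(b+U)$. Then
\begin{align*}
W&=\{u+b:u\in U,\ b\in B,\ f(a,u)=\mu(a,b)\text{ for all }a\in A\},\\
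W^\perp&=\{a+u':a\in A,\ u'\in U^\perp,\ f(u',b)=-\mu(a,b)\text{ for all }b\in B\}.
\end{align*}
We have $\rad A=\rad(U\cap W)$ and $\rad B=\rad(U^\perp\cap W^\perp)$. The two kernels of $\mu$ are $U\cap W^\perp$ and $U^\perp\cap W$. So \eqref{ranks} lists the ranks of $f|_A$, $f|_B$ and $\mu$.

For $s$-spaces $A'\le A$ and $B'\le B$, define $U'$ by the formula for $W$ with $A',B'$ in place of $A,B$. Then $U'\cap W$ consists of the vectors $u+b\in W$ with $b\in B'$, and has dimension $k-e+s$. By Witt's theorem in $U$ and $U^\perp$, we have $(U,U')\in R$ as soon as $A'$ and $B'$ have bases $a$ and $b$ for which $\Gamma(a)$, $\Gamma(b)$ and $(\mu(a_i,b_l))$ agree with the corresponding data of one fixed pair in $R$.

\emph{Conditions that preserve the ranks.} Choose $s$-spaces
\[
E_1\le\rad B,\qquad E_2\le U\cap W^\perp,\qquad E_3\le\rad A,\qquad E_4\le U^\perp\cap W .
\]
Let $N_1\le A$ and $N_3\le B$ be the annihilators of $E_1$ and $E_3$ under $\mu$. Let $N_2=A\cap E_2^\perp$ and $N_4=B\cap E_4^\perp$. Each $N_i$ has codimension $s$, because $W\cap W^\perp=0$. If a space is too small to contain $E_i$, take for $N_i$ any subspace of codimension $s$. Suppose that $A'$ is a complement of $N_1$ and $N_2$, and that $B'$ is a complement of $N_3$ and $N_4$.

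If $E_3$ exists, a vector $u+b$ in the radical of $U'\cap W$ is orthogonal to $E_3$, so $b=0$. This radical is therefore $\{a\in\rad A:\mu(a,B')=0\}$, which has dimension $\dim\rad A-s$. So the first rank is unchanged. By symmetry, so is the second if $E_1$ exists.

The spaces $E_2$ and $E_4$ exist together. If they do, a vector $a+u'\in U'^\perp\cap W$, with $a\in A'$ and $u'\in U^\perp$, is orthogonal to $E_2$, so $a=0$. Hence $U'^\perp\cap W=U^\perp\cap W\cap B'^\perp$, which has codimension $s$ in $U^\perp\cap W$. So the third rank is unchanged.

If the relevant $E_i$ does not exist, the dimension subtracted in \eqref{ranks} is less than $s$, and it grows by at most $s$. The new rank is then at least $e-3s\ge20s$.

\emph{Choice of the bases.} Put $A_0=N_1\cap N_2$, $B_0=N_3\cap N_4$ and $N=\{a\in A:\mu(a,B_0)=0\}$. The space $N$ has codimension at least $18s$ in $A$. Start with a basis $a$ of a common complement of $N_1$ and $N_2$. Add to it an $s$-tuple from $A_0$ that is independent modulo $N+\langle a\rangle$. Now $a$ is also independent modulo $N$. Let $N'\ge N$ be a complement of $\langle a\rangle$ in $A$.

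The space $A_0\cap N'\cap\langle a\rangle^\perp$ has codimension at most $4s$ in $A$, so $f$ has rank at least $12s$ on it. It thus contains a sum of $s$ hyperbolic planes, in which all Gram data of $s$-tuples occur. Adding a suitable tuple from this sum gives $\Gamma(a)$ its required value, and keeps $a$ independent modulo each of $N_1$, $N_2$ and $N$.

Next take a basis $b$ of a common complement of $N_3$ and $N_4$. The maps $\mu(a_i,\cdot)$ are independent on $B_0$. So by adding vectors of $B_0$ we can give $(\mu(a_i,b_l))$ its required value. Finally, correct $\Gamma(b)$ as before, using the space $\{x\in B_0\cap\langle b\rangle^\perp:\mu(a_i,x)=0\text{ for all }i\}$ of codimension at most $4s$ in $B$. Then $A'=\langle a\rangle$ and $B'=\langle b\rangle$ have all the required properties.
\end{proof}

\end{document}
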